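# Exact Dynamic Friction of a Random Heteropolymer with Power-Law Correlations in Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract**

The friction of the slow Rouse modes of a heteropolymer globule is calculated without a mode-coupling closure, for sequence correlations decaying as $|s-s'|^{\beta-1}$. Mode-coupling theory predicted that in three dimensions the friction, at second order in the interaction, grows as $N^{\beta-1/2}$ when $\beta>1/2$. For the slow modes of the same harmonically confined chain we prove that the threshold is $1/5$ and the growth is $N^{(5\beta-1)/3}$. The divergent friction is not self-averaging, and its limit law is found. In a globule of uniform density the threshold is $1/4$ and the growth is $N^{(4\beta-1)/3}$. Thresholds and amplitudes are obtained for all $d\ge3$. At high density the force correlation is also found to all orders in the coupling. Repulsion of like monomers replaces the divergence by a non-analytic dependence on the coupling. Attraction produces a divergence at a coupling that vanishes with the globule size for every $\beta>0$.

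## 1. Introduction

The order of monomers in a biopolymer carries traces of the process that produced it. Long-range correlations have been reported in proteins [1] and in DNA [2], and they also appear when a sequence is designed from a globular conformation [3]. Their influence on equilibrium freezing was studied in [4], and freezing with short-range correlations in [5]. Since a functional molecule must also reach its folded state, it is natural to ask how correlations change the mobility of the chain.

For uncorrelated disorder, approximate dynamic theories were constructed in [6–9]. Mamasakhlisov and Morozov [10] applied the generalized Rouse theory of Hess [11] to a confined chain with correlations $|s-s'|^{\beta-1}$. They found that the friction function, taken at second order in the interaction, diverges for $\beta>d/2-1$, as $N^{\beta-1/2}$ in three dimensions. Their calculation factorizes the relaxation functions, retains only nested contacts and nearly diagonal elements of the friction matrix, and assumes self-averaging. We know of no sharper result for such sequences.

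Expressions for friction as a product of two structure factors are familiar approximations in the theory of melts [12,13] and dense soft colloids [14]. In particular, the dynamic random phase approximation (RPA) was used for this purpose in [13]. Related work treats the critical dynamics of random copolymer melts [15], a chain in a prescribed Gaussian medium [16], and the mean-field dynamics of active heteropolymers [17].

Our objective is to remove the approximations of [10]. We evaluate the second-order friction of the slow modes with controlled errors (Results 1 and 2). We then show that the RPA force correlation is exact at high density, and use it to go beyond second order (Result 3).

## 2. Model and Formalism

**The chain.** Consider an open chain of $N$ beads in dimension $d\ge3$. The temperature, the bare friction and the bond stiffness are set to one. The energy is $H=H_0+W$, where

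$$H_0=\frac12\sum_{s<N}|r_{s+1}-r_s|^2+V(r),\qquad W=B\sum_{s<j}\sigma_s\sigma_jU(r_j-r_s).\tag{1}$$

The contact potential has a fixed microscopic range: $U(r)=\int_qU_qe^{iq\cdot r}$, with $U_q=e^{-aq^2/2}$ and $a>0$. We use two descriptions of the globule.

* **Trap**, as in [10]. Here $V=\sum_s|r_s|^2/2n^2$ and $\int_q=\int d^dq/(2\pi)^d$.
* **Cell**, which has uniform density. Here $V=0$ and $U$ has period $L$, so $\int_q=L^{-d}\sum_{q\in(2\pi/L)\mathbb Z^d}$. We put $n=L^2$. The centre of mass is uniformly distributed in the cell.

In both cases a strand of about $n$ beads spans the globule. We fix the density parameter $\rho$ in $N=\rho n^{d/2}$.

The sequence is stationary, centred and Gaussian, with

$$K(u)=\overline{\sigma_s\sigma_{s+u}}>0,\qquad K(u)\sim|u|^{\beta-1},\qquad 0<\beta<1 .$$

The sign $\sim$ means that the ratio tends to one. The signs $\lesssim$ and $\asymp$ allow constant factors, and $\preceq$ also allows powers of $\ln N$. Positive constants are denoted by $c$. A quantity is *negligible* if it is smaller than every power of $1/N$. We put

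$$m=n\ln^4N,\qquad \theta=2\beta+1-\frac d2,\qquad \theta'=\theta+\frac{\beta(d-2)}2 .$$

**The friction.** The beads obey $dr=-\nabla H\,dt+\sqrt2\,db$, where $b$ is Brownian motion. The generator is $-\mathcal L$, and it equals $-\mathcal L_0$ at $B=0$. Let $C_{ss'}(t)=\langle r_s(t)\cdot r_{s'}(0)\rangle/d$ and $\Omega=C(0)^{-1}$. In the cell these matrices act on the internal modes only. The friction function is defined by the generalized Rouse equation

$$\dot C(t)+\int_0^t\Delta\zeta(t-t')\dot C(t')\,dt'=-\Omega C(t).$$

At zero frequency this gives $1+\int_0^\infty\Delta\zeta\,dt=\Omega\int_0^\infty C\,dt\,\Omega$.

Let $P$ be the Mori projector [18] onto linear functions of the coordinates (of the bonds, in the cell). Integration by parts shows that $f=\Omega r-\nabla H$ is orthogonal to $r$. Hence $f=-(1-P)\nabla W$ and $\Omega r=\mathcal Lr+f$. For each Cartesian component,

$$\Omega\int_0^\infty C\,dt\,\Omega=\langle(\mathcal Lr+f)\,\mathcal L^{-1}(\mathcal Lr+f)^T\rangle=1+\langle f\,\mathcal L^{-1}f^T\rangle .$$

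Fix a Rouse mode $\phi(x)=\sqrt2\cos\pi kx$ with $k\ge1$. Put $\phi_s=\phi((s-\frac12)/N)$ and $F=-\sum_s\phi_s\nabla_sW$. The excess friction per bead of this mode is therefore exactly

$$\Delta\zeta_\phi=\int_0^\infty\Phi(t)\,dt,\qquad \Phi(t)=\frac1{dN}\big\langle(1-P)F\cdot e^{-t\mathcal L}(1-P)F\big\rangle.\tag{2}$$

At finite $N$ the perturbation is smooth and bounded, and $\mathcal L_0$ has a gap. Thus $\Delta\zeta_\phi=B^2Z_N+O(B^3)$, with $Z_N$ evaluated in the Gaussian chain. We first determine $Z_N$.

**Correlation of two contacts.** A contact $\alpha=(s,j)$, $s<j$, has length $\ell=j-s$, separation $x_\alpha=r_j-r_s$ and weight $w_\alpha=(\phi_s-\phi_j)\sigma_s\sigma_j$. Primes refer to a second contact. For one Cartesian component put

$$A=a+\langle x_\alpha^2\rangle_0,\qquad X=\langle x_\alpha(t)x_{\alpha'}(0)\rangle_0,\qquad y=X/\sqrt{AA'} .$$

The projector removes the term linear in $X$, so Gaussian averaging gives

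$$Z_N=\frac1N\sum_{\alpha,\alpha'}w_\alpha w_{\alpha'}\int_0^\infty\Gamma_{\alpha\alpha'}\,dt,\tag{3}$$

$$\Gamma_{\alpha\alpha'}=\frac1d\int_q\int_{q'}q\cdot q'\,e^{-(Aq^2+A'q'^2)/2}\big(e^{Xq\cdot q'}-Xq\cdot q'\big).\tag{4}$$

In the trap the integrals are elementary (compare [9]):

$$\Gamma=(AA')^{-(d+1)/2}h(y),\qquad h(y)=(2\pi)^{-d}\,y\big[(1-y^2)^{-d/2-1}-1\big].\tag{5}$$

Two facts will be used repeatedly. First, $|\Gamma|\lesssim e^{-ct/N^2}$, so the time integral can be cut at $N^3$ and negligible errors stay negligible in (3). Second, (3) is a non-negative quadratic form in $w$, so its square root obeys the triangle inequality. A set of contacts whose own mean contribution is relatively small can thus be deleted or added with a relatively small error in $L^1$ over sequences.

Let $G_t$ be the transition probability of a walk on the beads that jumps to each neighbour at unit rate. Let $G_t^*$ be that of the walk on the bonds, absorbed at the ends. For $t\le N^2$ the standard estimates are

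$$G_t(s,s)\asymp(1+\sqrt t)^{-1},\qquad G_t(s,s')\lesssim(1+\sqrt t)^{-1}e^{-c|s-s'|/(1+\sqrt t)} .$$

The upper bound holds for $G^*_t$ at all times.

The bond covariance is $G^*_t$ in the cell and $e^{-t/n^2}G_t^*-n^{-2}\int_t^\infty e^{-\tau/n^2}G^*_\tau\,d\tau$ in the trap. If $\Delta$ is the distance between the intervals $[s,j]$ and $[s',j']$, it follows that

$$|X|\lesssim\ell\ell'/(1+\Delta+\sqrt t).\tag{6}$$

For $\alpha=\alpha'$ we have $X\ge0$, $\min(\ell,n)\lesssim A\lesssim\ell$, and

$$A-X=a+\int_0^te^{-\tau/n^2}\big[G_\tau(s,s)+G_\tau(j,j)-2G_\tau(s,j)\big]d\tau\gtrsim1+\min(\sqrt t,\ell,n).\tag{7}$$

The exponential is absent in the cell.

**Short contacts.** Call a contact short if $\ell\le m$. For two short contacts with either $|y|\le1/2$ or $\alpha=\alpha'$, we claim that

$$|\Gamma|\preceq(AA')^{-(d+1)/2}|y|^3(1-|y|)^{-d/2-1}.\tag{8}$$

In the trap this follows from (5). In the cell we use $\int_q|q|^pe^{-Aq^2}\lesssim A^{-(d+p)/2}$ for $p>0$.

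If $|y|\le1/2$, put $z=Xq\cdot q'$. By symmetry, $e^z-z$ in (4) can be replaced by $\sinh z-z$, whose modulus is at most $|z|^3e^{|z|}$. This gives (8).

If $\alpha=\alpha'$ and $y>1/2$, drop the subtracted term, which is non-negative, and use

$$Aq^2+A'q'^2-2Xq\cdot q'=(A-X)q^2+(A'-X)q'^2+X|q-q'|^2.\tag{9}$$

This gives $\Gamma\lesssim(A-X)^{-d/2-1}\min(A,n)^{-d/2}$, which again implies (8).

Splitting the time integral at $t=\ell^2$, we obtain from (6)–(8)

$$\int_0^\infty\Gamma_{\alpha\alpha}dt\preceq\ell^{-d/2}\int_0^{\ell^2}\frac{dt}{(1+\sqrt t)^{d/2+1}}+\ell^{2-d}\int_{\ell^2}^\infty\frac{dt}{t^{3/2}}\lesssim\ell^{-d/2}.$$

Note that $|\phi_s-\phi_j|\lesssim\ell/N$. By (6), there is $\Delta_0\asymp m^2/n$ such that $|y|\le1/2$ for $\Delta>\Delta_0$.

For $\Delta\le\Delta_0$, the Cauchy–Schwarz inequality gives $|\int\Gamma dt|\preceq(\ell\ell')^{-d/4}$, and $(\ell\ell')^{1-d/4}\preceq n^{1/2}$. At fixed $s$, each Wick pairing of $\overline{\sigma_s\sigma_j\sigma_{s'}\sigma_{j'}}$ sums to $\preceq n^{1+2\beta}$. These terms contribute $\preceq n^{2\beta+3/2}/N^2$ to the mean of (3).

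For $\Delta>\Delta_0$, (6) and (8) give $|\int\Gamma dt|\preceq(\ell\ell')^{1-d/2}/\Delta$. The Wick average is $\lesssim(\ell\ell')^{\beta-1}$. These terms contribute

$$\preceq N^{-2}\Big(\sum_{\ell\le m}\ell^{1+\beta-d/2}\Big)^2\preceq n^{2\beta+1}/N^2 .$$

Since $N^2\asymp n^d$ and $d\ge3$,

$$\overline{Z_N^{\rm short}}\preceq n^{\theta-1}.\tag{10}$$

From now on both contacts are long, $\ell,\ell'>m$. We write $u=s-s'$, $v=j-j'$ and $\delta=1+|u|+|v|+\sqrt t$.

**Long contacts in the trap.** The bead covariance is $c_t(s,s')=\int_t^\infty e^{-\tau/n^2}G_\tau(s,s')\,d\tau$. The variances $\nu_s=c_0(s,s)$ are of order $n$, and

$$0\le c_t(s,s')\le\sqrt{\nu_s\nu_{s'}}\,\exp\big[-c\,(|s-s'|+\min(t,\sqrt t))/n\big].\tag{11}$$

To see the decay in $|s-s'|$, note that $c_t\le c_0$ and that the static chain is Markov in $s$. Its correlation coefficients therefore multiply, and each nearest-neighbour coefficient is at most $1-c/n$. The decay in time follows from $c_t(s,s')^2\le c_t(s,s)c_t(s',s')$ and the integral formula. The geometric mean of the two bounds is (11).

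Let $y_1,y_2,y_3,y_4$ be $c_t(s,s')$, $c_t(j,j')$, $c_t(s,j')$, $c_t(j,s')$, each divided by $\sqrt{AA'}$. Then $y=y_1+y_2-y_3-y_4$. If $|s-j'|\le m/2$, all the $y_i$ except $y_3$ are negligible, and similarly for $y_4$. Up to a negligible error,

$$h(y)=\big[h(y_1)+h(y_2)-h(y_3)-h(y_4)\big]+\big[h(y_1+y_2)-h(y_1)-h(y_2)\big].$$

Denote the contributions of the two brackets by $Z^{(1)}$ and $Z^{(2)}$. The Taylor coefficients of $h$ are non-negative, so both are non-negative quadratic forms by the Schur product theorem.

Up to negligible terms $A=a+\nu_s+\nu_j$. Hence each $y_i\le1-c$, and $\sqrt{AA'}\ge a+\sqrt{\nu_s\nu_{s'}}+\sqrt{\nu_j\nu_{j'}}$. By (11),

$$1-y_1-y_2\gtrsim\min(1,\delta/n),\qquad y_1y_2\lesssim e^{-c\delta/n}.$$

The second bracket is $\lesssim y_1y_2(1-y_1-y_2)^{-d/2-1}$. Indeed, $h''$ is bounded unless $y_1+y_2$ is close to one, and in that case both $y_1$ and $y_2$ are bounded below. Its contribution to $\Gamma$ is therefore

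$$\lesssim n^{-d/2}\,\delta^{-d/2-1}e^{-c\delta/n}.\tag{12}$$

Only $|u|,|v|\le m/2$ matter, and there the Wick average is $\lesssim K(u)K(v)$. Summing over $u,v$ and integrating over $t$ gives

$$\overline{Z^{(2)}}\lesssim J_n=\int_1^\infty\delta^{\theta-1}e^{-c\delta/n}d\delta.\tag{13}$$

Thus $J_n$ is of order $1$, $\ln n$ or $n^\theta$ for $\theta<0$, $\theta=0$ or $\theta>0$.

In $Z^{(1)}$ the time-integrated kernel of the term $h(y_1)$ is $\lesssim n^{1-d}e^{-c|u|/n}$. The other three terms differ by relabelling. Suppose that $s$ takes at most $N_1$ values, and that for each $s$ the partner $j$ takes at most $N_2$ values, where $N_2\ge n$. Sum the three Wick pairings against $e^{-c|u|/n}$, with $s',j'$ unrestricted. The result is

$$\lesssim N_1N^\beta(n^\beta N_2+2nN_2^\beta)\lesssim N_1N_2\,n^\beta N^\beta .$$

The mean contribution of such a set of pairs is consequently

$$\lesssim n^{1+\beta-d}N^{\beta-1}N_1N_2\asymp n^{\theta'}N_1N_2/N^2.\tag{14}$$

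In particular, $\overline{Z^{(1)}}\lesssim n^{\theta'}$.

**Long contacts in the cell.** Here $X$ is the sum of $G_t^*$ over the two intervals of bonds, so $0\le X\le\min(\ell,\ell')$. If $q$, $q'$ and $q-q'$ are all non-zero, (9) exceeds $a(q^2+q'^2)+4\pi^2m/n$. These terms of (4) are negligible, and so is the subtracted term. There remains

$$\Gamma=\frac1{dL^d}\int_qq^2U_q^2\,e^{-q^2(\ell+\ell'-2X)/2}.\tag{15}$$

Let $\xi_t$ be the displacement of the walk on the infinite line. Without absorption, $\ell+\ell'-2X$ would be the mean length of the symmetric difference of $[s,j]$ and $[s',j']+\xi_t$. Absorption decreases $X$, so

$$\ell+\ell'-2X\ge\mathbb E\min\big(|u-\xi_t|+|v-\xi_t|,\ \ell+\ell'\big).\tag{16}$$

One plus the right side is $\gtrsim\min(\delta,m)$. Hence (15) obeys (12) up to negligible terms, and its mean contribution is $\lesssim J_n$.

**Exponential correlations.** The bounds (10), (13) and (14) use only $|K(u)|\lesssim(1+|u|)^{\beta-1}$. For exponential correlations this holds with arbitrarily small $\beta$. Therefore $\overline{Z_N}$ stays bounded in both geometries.

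**Power-law correlations.** To obtain exact asymptotics we need a law of large numbers. Let $E(u)\ge0$ be positive definite, with $\sum_{|u|>m}E(u)/E(0)$ negligible. Put $S_E=\sum_uK(u)E(u)$, so that $\sum_uE(u)\lesssim m^{1-\beta}S_E$. For $\psi,\chi\in\{1,\phi\}$ define

$$[\psi,\chi]=\sum_{s,s'}\psi_s\chi_{s'}\sigma_s\sigma_{s'}E(s-s').$$

Its mean is $NS_E(\delta_{\psi\chi}+O(m/N))$. Regard $K,E$ as $N\times N$ matrices and $\psi,\chi$ as diagonal matrices. The variance is at most

$$2\|K^{1/2}\psi E^{1/2}\|^2\,\|E^{1/2}\chi K^{1/2}\|_{\rm HS}^2\lesssim N^\beta m^{1-\beta}S_E\cdot NS_E .$$

Since $m/N\to0$, uniformly in $E$,

$$[\psi,\chi]/NS_E\to\delta_{\psi\chi}\quad\text{in mean square}.\tag{17}$$

Consider the trap. By (14), the contacts with a bead within $m$ of a chain end can be deleted from $Z^{(1)}$. For the others, up to negligible errors, $c_t$ has its infinite-chain value $c_t(u)$, and $A=A'$ is a constant with $A\sim n$. Put

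$$E(u)=A^{-d-1}\int_0^\infty h(c_t(u)/A)\,dt.$$

The four terms of $Z^{(1)}$ combine into

$$\frac1N\sum_{s,s'}\sigma_s\sigma_{s'}V_sV_{s'}E(s-s'),\qquad V_s=\sum_j(\phi_s-\phi_j)\sigma_j,$$

where $j$ runs over the remaining partners of $s$. All omitted pairs can be restored in this form, by (14) with $N_1N_2\lesssim mN$. Then $V_s=\phi_sQ_0-Q_1$, where

$$Q_0=\sum_s\sigma_s,\qquad Q_1=\sum_s\phi_s\sigma_s .$$

By (17) and the Cauchy–Schwarz inequality, the form equals $S_E(Q_0^2+Q_1^2)+o(n^{\theta'})$ in $L^1$. Substituting $u=nx$ and $t=n^2\tau$, with (11) as a majorant, gives $S_E\sim I_1n^{1+\beta-d}$, where

$$I_1=\int_{-\infty}^\infty dx\,|x|^{\beta-1}\int_0^\infty d\tau\;h\Big(\int_\tau^\infty\frac{e^{-z-x^2/4z}}{\sqrt{4\pi z}}\,dz\Big)\in(0,\infty).$$

Since $\theta<\theta'$, the terms (10) and (13) are bounded if $\theta'\le0$ and are $o(n^{\theta'})$ if $\theta'>0$. We have proved the following.

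> **Result 1 (trap).** The mean $\overline{Z_N}$ is bounded if and only if $\beta\le(d-2)/(d+2)$. For larger $\beta$,
> $$Z_N=I_1n^{1+\beta-d}(Q_0^2+Q_1^2)+o(n^{\theta'})\quad\text{in }L^1.\tag{18}$$
> Consequently, with convergence in distribution and of the means,
> $$N^{-[(d+2)\beta-(d-2)]/d}\,Z_N\to I_1\rho^{2(d-1-\beta)/d}(\eta_1^2+\eta_\phi^2).$$
> Here $\eta_1,\eta_\phi$ are centred jointly Gaussian variables with
> $$\overline{\eta_\psi\eta_\chi}=\int_0^1\!\!\int_0^1\psi(x)\chi(x')|x-x'|^{\beta-1}dx\,dx'.$$

Consider now the cell. On the infinite Rouse chain, one component of $r_{s+u}(t)-r_s(0)$ has variance $D_t(u)=\mathbb E|u-\xi_t|$. Put

$$E(u)=e^{-q^2D_t(u)/2},\qquad S(q,t)=\sum_uK(u)\,e^{-q^2D_t(u)/2}.\tag{19}$$

The function $E$ is positive definite, being a limit of matrix elements of $e^{-t\mathcal L_0}$. Only $\delta\le n\ln^2N$ contributes to (15), and at these times (17) applies. By (16), up to negligible errors, the exponential in (15) is at most $E(u)E(v)$. It equals $E(u)E(v)$ when all four beads are farther than $m$ from the ends.

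The convolution $K*E$ is positive definite and hence largest at zero. Wick's theorem therefore gives, for any $s,j$,

$$\sum_{s',j'}\overline{\sigma_s\sigma_j\sigma_{s'}\sigma_{j'}}\,E(u)E(v)\lesssim S^2\big[1+m^{1-\beta}K(s-j)\big].$$

The sum of this expression over short pairs and end pairs is $\lesssim mNS^2$. We may thus use the kernel $E(u)E(v)$ and sum over all ordered pairs, with a factor $1/2$. Terms with two long pairs of opposite orientation are negligible. By (17),

$$\frac12\sum_{s,j,s',j'}w_{sj}w_{s'j'}E(u)E(v)=[\phi,\phi][1,1]-[\phi,1]^2=N^2S^2(1+o(1))$$

in $L^1$. Together with (10), this gives

$$Z_N=(1+o(1))\,\frac\rho d\int_qq^2U_q^2\int_0^\infty S(q,t)^2dt.\tag{20}$$

The term $q=0$ is omitted here and below.

Since $1+D_t(u)\asymp1+|u|+\sqrt t$, we have $S\lesssim q^{-2\beta}e^{-cq^2\sqrt t}$ for $|q|\le1$. As $q\to0$,

$$q^{2\beta}S(q,\tau/q^4)\to\mathcal S(\tau)=\int dx\,|x|^{\beta-1}\exp\big(-\tfrac12\mathbb E|x-\sqrt{2\tau}\,\mathcal N|\big),$$

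where $\mathcal N$ is a standard normal variable. Thus $\int S^2dt\sim I_2q^{-4\beta-4}$, with $I_2=\int_0^\infty\mathcal S^2d\tau$. Summation over $q$ gives the second result.

> **Result 2 (cell).** For every $\beta$, $Z_N$ is self-averaging, and (20) holds with $o(1)\to0$ in $L^1$. It has a finite limit for $\beta<(d-2)/4$ and is of order $\ln N$ at $\beta=(d-2)/4$. For larger $\beta$,
> $$Z_N\sim\frac{\rho I_2}d\Big(\frac N\rho\Big)^{(4\beta+2-d)/d}\sum_{z\in\mathbb Z^d\setminus0}|2\pi z|^{-4\beta-2}.$$

**Finite coupling.** We remain in the cell, but now fix $L$, put $B=g/\rho$, and let $N=\rho L^d\to\infty$. Until this limit has been taken, constants may depend on $L$ and $g$.

The sequence is ergodic because $K(u)\to0$. We fix one realization for which the averages of $\sigma_s\sigma_{s+u}$ and $\sigma_s^4$ along the chain converge to their means, and $\max_{s\le N}|\sigma_s|=O(\ln N)$. Almost every realization has these properties.

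Put $M_q^\psi=N^{-1/2}\sum_s\psi_s\sigma_se^{iq\cdot r_s}$. Up to a constant in $W$,

$$W=\frac g2\sum_qU_q|M_q^1|^2,\qquad F=-ig\sum_qq\,U_qM_q^\phi M^1_{-q}.$$

The freely evolved function $M[\tau]=e^{-\tau\mathcal L_0}M$ is obtained by replacing $e^{iq\cdot r_s}$ with

$$e_s^q(\tau)=\exp\Big(iq\cdot(G_\tau r)_s-q^2\int_0^\tau G_{2\tau'}(s,s)\,d\tau'\Big).$$

The scalar product of two gradients is

$$\Theta_{qq'}^{\psi\chi}(\tau,\tau')=\nabla M_q^\psi[\tau]\cdot\nabla M^\chi_{-q'}[\tau']=\frac{q\cdot q'}N\sum_{s,s'}\psi_s\chi_{s'}\sigma_s\sigma_{s'}G_{\tau+\tau'}(s,s')\,e_s^q(\tau)\,e_{s'}^{-q'}(\tau').$$

Because $\|G\|\le1$, in every conformation

$$|\Theta|\lesssim|q||q'|e^{-c(\sqrt\tau+\sqrt{\tau'})}.\tag{21}$$

In the ideal chain the bonds are independent, and $r_s$ modulo $L$ is an exponentially mixing random walk. At fixed $\tau,\tau'$, each summand of $\Theta$ is approximated arbitrarily well in mean square by a function of $r_s$ modulo $L$ and finitely many adjacent bonds. Hence the variance of $\Theta$ tends to zero.

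The mean of $\Theta$ vanishes for $q\ne q'$ by translation invariance. For $q=q'$, away from the ends, the mean of the two exponentials tends to $e^{-q^2D_{\tau+\tau'}(u)/2}$. Also $\partial_tD_t(u)=2G_t(u)$ on the infinite chain. Therefore, in probability,

$$\Theta_{qq'}^{\psi\chi}(\tau,\tau')\to\delta_{qq'}\delta_{\psi\chi}R(q,\tau+\tau'),\qquad R=-\partial_tS.\tag{22}$$

Apply Itô's formula to $M[t-t']$ along the interacting trajectory $r(t')$, for $-\infty<t'\le t$. This gives the exact equation

$$M_q^\psi(t)=\Xi_q^\psi(t)-g\sum_{q'}U_{q'}\int_0^\infty\big[\Theta^{\psi1}_{qq'}(\tau,0)M^1_{q'}\big](t-\tau)\,d\tau,\tag{23}$$

$$\Xi^\psi_q(t)=\sqrt2\int_{-\infty}^t\nabla M_q^\psi[t-t']\cdot db(t').$$

By (21), every moment of $\Xi_q^\psi/|q|$ is bounded. Setting $g=0$ shows that the same is true of $M^\psi_q/|q|$ in the ideal chain.

Let $g\ge0$. Then $W\ge0$ and $\langle e^{-W}\rangle_0\ge e^{-\langle W\rangle_0}\ge c$. The Gibbs measure thus has a bounded density with respect to the ideal one. The moment bounds and (22) therefore hold in the interacting equilibrium too.

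Stochastic integrals whose bounded quadratic covariations converge in probability to constants are asymptotically Gaussian, with those constants as covariances. This is the martingale central limit theorem. Since $2\int_0^\infty R(q,t+2\tau)\,d\tau=S(q,t)$, the fields $\Xi^1$ and $\Xi^\phi$ become independent Gaussian fields with correlation $S$. Up to errors that vanish in mean square, (23) becomes

$$M_q^\phi=\Xi_q^\phi,\qquad M_q^1+gU_qR*M_q^1=\Xi_q^1.\tag{24}$$

Put $\hat R=\int_0^\infty Re^{i\omega t}dt$ and $\tilde S=2\int_0^\infty S\cos\omega t\,dt$. By reversibility $S$ is a positive mixture of decaying exponentials, so ${\rm Re}\,\hat R\ge0$. Hence $1+gU_q\hat R$ has no real zero. By Wiener's lemma, (24) is inverted by the identity plus an integrable kernel. The limiting correlation $S_g$ of $M^1_q$ has spectrum $\tilde S/|1+gU_q\hat R|^2$. The moment bounds then give

$$\langle F(t)\cdot F(0)\rangle\to g^2\sum_qq^2U_q^2\,S(q,t)S_g(q,t).\tag{25}$$

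It remains to check that the projector in (2) has no effect. In the ideal chain, a linear function $\lambda$ of the bonds with unit variance is a stochastic integral of the same form as $\Xi$. Its integrand $\kappa(\tau)$ is non-random, with $2\int|\kappa|^2d\tau=1$. The covariance matrix of the $e_s^q(\tau)$ has row sums $\lesssim e^{-c\sqrt\tau}$. Hence the covariation $2\int\kappa\cdot\nabla M[\tau]\,d\tau$ is $O(N^{-1/2}\ln N)$ in root mean square.

Thus $\lambda$ is asymptotically independent of the fields $M$, and so of $F$ and $W$. In the Gibbs state this gives $\langle\lambda F\rangle\to0$ and $\langle\lambda^2\rangle\to1$. Choosing $\lambda$ proportional to a component of $PF$ shows that $PF\to0$ in mean square.

So $\rho\Phi(t)$ converges. By Parseval's identity, the time integral of its limit is

$$\Sigma_L(g)=\frac1{4\pi d}\int_qq^2\int_{-\infty}^\infty d\omega\left|\frac{gU_q\tilde S(q,\omega)}{1+gU_q\hat R(q,\omega)}\right|^2.\tag{26}$$

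To analyse (26) at large $L$, put $t_q=\int_0^\infty S\,dt/S(q,0)$. Integration by parts gives

$${\rm Im}\,\hat R=\omega\tilde S/2,\qquad|\hat R-S(q,0)|\le|\omega|t_qS(q,0).$$

Hence $\tilde S/|\hat R|\le\min(4t_q,2/|\omega|)$. The modulus of the denominator in (26) is at least $\max(1,gU_q|\hat R|)$. For $|q|\le1$ the frequency integral is therefore

$$\lesssim q^{-4}\min(1,g^2q^{-4\beta}).\tag{27}$$

Larger $q$ contribute $O(g^2)$. Since $d\ge3$, the limit $\Sigma_\infty(g)$ exists and is finite.

For $\theta<0$, dominated convergence gives $\Sigma_\infty\asymp g^2$ at small $g$. For $\theta=0$, (27) gives the upper bound $g^2\ln(1/g)$. The region $|q|\ge g^{1/(2\beta)}$, where the denominator is bounded, gives the matching lower bound.

For $\theta>0$, substitute $q=g^{1/(2\beta)}p$ and $\omega=q^4\varpi$. The bounds above are integrable in the new variables, and $\Sigma_\infty\sim I_3\,g^{(d-2)/(2\beta)}$, with

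$$I_3=\frac1{4\pi d}\int\frac{d^dp}{(2\pi)^dp^2}\int d\varpi\left|\frac{\tilde{\mathcal S}(\varpi)}{|p|^{2\beta}+\hat{\mathcal R}(\varpi)}\right|^2,\qquad\mathcal R=-\mathcal S'.$$

For $g<0$ nothing in (1) prevents collapse, so we consider the mixed state. Switch on $W$ at time zero in an ideal chain, take $N\to\infty$, and then let the waiting time grow. Equation (23) holds with its integral restricted to $\tau<t$.

By (21) and Gronwall's inequality, the moments of $M^\psi_q/|q|$ are bounded on finite time intervals. So is the Girsanov relative entropy $\frac14\int\langle|\nabla W|^2\rangle dt$ with respect to the free process. Events of vanishing free probability therefore still have vanishing probability. Thus (22) and (24) remain valid, with the convolution starting at time zero.

Since $R\ge0$ and $\int_0^\infty R\,dt=S(q,0)$, the Neumann series for (24) converges when

$$|g|<g_c=\big[\max_qU_qS(q,0)\big]^{-1}.$$

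The maximum is attained at $|q|=2\pi/L$. At long waiting times the solution becomes stationary, and the force $F$ again satisfies (25). At $g=-g_c(1-\epsilon)$ and $|q|=2\pi/L$, the squared modulus of the denominator in (26) is $\asymp\epsilon^2+\omega^2$ near $\omega=0$. Hence $\Sigma_L\asymp1/\epsilon$.

> **Result 3 (high density).** For almost every sequence and every $g\ge0$, the function $\rho\Phi(t)$ converges, and the time integral of its limit is (26). This integral has a finite limit as $L\to\infty$ for every $\beta<1$. As $g\to0^+$,
> $$\Sigma_\infty(g)\asymp\begin{cases}g^2,&\beta<(d-2)/4,\\ g^2\ln(1/g),&\beta=(d-2)/4,\\ g^{(d-2)/(2\beta)},&\beta>(d-2)/4,\end{cases}$$
> with amplitude $I_3$ in the last case. For $-g_c<g<0$, (26) is the integrated limit of $\rho\langle F(t)\cdot F(0)\rangle/dN$ in the mixed state. It diverges as $(g+g_c)^{-1}$, and $g_c\sim(2\pi/L)^{2\beta}/\mathcal S(0)$ at large $L$.

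## 3. Discussion

The second-order friction diverges for weaker correlations, and grows faster, than the mode-coupling estimate indicated.

| | Threshold for $\beta$ | Threshold, $d=3$ | Growth, $d=3$ | Self-averaging |
|---|---|---|---|---|
| Mode coupling [10] | $(d-2)/2$ | $1/2$ | $N^{\beta-1/2}$ | assumed |
| Trap | $(d-2)/(d+2)$ | $1/5$ | $N^{(5\beta-1)/3}$ | no |
| Cell | $(d-2)/4$ | $1/4$ | $N^{(4\beta-1)/3}$ | yes |

The first row refers to nearly diagonal elements of the friction matrix. The other rows refer to its slow-mode components, which determine the large-scale mobility. Equation (20) shows why the distinction matters. If one factor $S$ is replaced by its diagonal term $u=0$, the integrand becomes $q^{-2-2\beta}$ and the threshold $d/2-1$ of [10] reappears. The omitted terms describe forces that add coherently along a strand, and they dominate.

The exponents have a simple interpretation. A strand spanning the globule has net composition of order $n^{(1+\beta)/2}$. In the cell the other $N/n$ strands act on it incoherently, and its squared interaction energy scales as $B^2n^\theta$. In the trap the net composition of the whole chain, of order $N^{(1+\beta)/2}$, is spread non-uniformly. The squared energy of the strand in this field scales as $B^2n^{\theta'}$. This is why two global sums of the sequence determine the friction in (18), and why self-averaging fails.

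Results 1 and 2 concern the coefficient of $B^2$, the order treated in [10]. They do not by themselves imply zero mobility at fixed $B$. Result 3 shows what happens to the divergence in a controlled limit. When like monomers repel, screening removes it, but the threshold survives: in three dimensions the law $g^2$ changes to $g^{1/(2\beta)}$ at $\beta=1/4$. When they attract, the integrated force correlation diverges at a spinodal coupling of order $L^{-2\beta}$, for any $\beta>0$. In Result 3 the high-density limit precedes the time integration. The zero-frequency friction at fixed density and fixed $B$, as $N\to\infty$, is not determined here.

The model has no entanglements or hydrodynamic interactions, and the results are asymptotic in chain length. They bear more directly on long designed copolymers than on single protein domains. For such chains, (18) predicts that molecules with the same sequence statistics can have weak-coupling frictions that differ by factors of order one, however long the chains are.
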